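\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Grass{Grass}
\DeclareMathOperator\Fl{Fl}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Res{Res}
\renewcommand{\phi}{\varphi}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\wa}{\mathrm{wa}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Afrak}{\mathfrak{A}}
\newcommand{\Bfrak}{\mathfrak{B}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

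\begin{document}

\title[Filtered $\phi$-modules and companion matrices]{On weakly admissible filtered $\phi$-modules and companion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Hellmann's theorems on the map from the stack of weakly admissible filtered $\phi$-modules to the adjoint quotient of $\GL_d$. The image is read off from an explicit section, which sends a polynomial $P$ to the ring of polynomials modulo $P$, filtered by degree. The fibers are read off from the decomposition into generalized eigenspaces. At non-rigid points the original statement on the fibers needs a correction, which we supply.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Colmez and Fontaine \cite{CF}, crystalline Galois representations are classified by \emph{weakly admissible} filtered $\phi$-modules. Such a module has two basic invariants, the type of its filtration and the characteristic polynomial of its Frobenius. One wants to know which invariants occur, and what kind of space the modules with given invariants form.

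The first question was answered by Fontaine and Rapoport \cite{FR} for isocrystals over an algebraically closed field, and by Breuil and Schneider \cite[Proposition 3.2]{BS} for modules with coefficients and regular weights. Hellmann \cite{He} treated both questions for arbitrary weights, in terms of a morphism to the adjoint quotient. Hartl and Hellmann \cite{HH} later studied this morphism for $(\phi,N)$-modules with Hodge--Pink lattice. Here we give a direct treatment, which uses none of these results. Our references to \cite{He}, including the corrections, concern the arXiv version of February 2011.

To state the theorems, let $K/\Q_p$ be a finite extension with ramification index $e$, residue degree $f$ and maximal unramified subfield $K_0$. The letter $\psi$ runs over the embeddings $K\to\bar\Q_p$, and $K'$ is the field generated by their images. Let $A\subset\GL_d$ be the diagonal torus and $W$ the Weyl group. A dominant cocharacter $\nu$ of $\Res_{K/\Q_p}A$ is a family of integers
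\[\nu_{\psi,1}\geq\dots\geq\nu_{\psi,d}.\]
We work over its reflex field $E\subset K'$. We regard $A/W$ as the space of monic polynomials of degree $d$ with invertible constant term. The characteristic polynomial of the $f$-th power of Frobenius defines a morphism
\[\alpha:\Dcal_\nu\longrightarrow A/W\]
on the stack of filtered $\phi$-modules of type $\nu$. A point $x$ of the adic space $(A/W)^{\ad}$ gives a polynomial $P_x\in k(x)[T]$. We write $\alpha^{-1}(x)^{\wa}$ for the weakly admissible locus in the fiber of $\Dcal_\nu^{\ad}$ over $x$.

\begin{theo}\label{thm1}
Let $x\in(A/W)^{\ad}$.

\noindent{\rm (i)} Let $L$ be a finite valued extension of $k(x)$ containing $K'$ and the roots of $P_x$. There is a stack quotient $\Afrak$ of a quasi-projective $\Q_p$-variety with
\[\alpha^{-1}(x)^{\wa}\otimes_{k(x)}L\cong\Afrak^{\ad}\otimes_{\Q_p}L.\]

\noindent{\rm (ii)} Suppose that $k(x)$ is henselian, as is the case when $x$ has rank one. Then $\alpha^{-1}(x)^{\wa}=\Bfrak^{\ad}$ for a Zariski open substack $\Bfrak$ of the fiber of $\Dcal_\nu$ over $P_x$, and $\Bfrak$ is a stack quotient of a quasi-projective $k(x)$-variety.
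\end{theo}

For a rigid point $x$, part (ii) is exactly \cite[Theorem 1.1]{He}. For the other points, that theorem asserts that the fiber comes from a finite extension of $\Q_p$ without any enlargement of $k(x)$. This is false (Example \ref{ex1}), and (i) is the corrected statement. The hypothesis in (ii) cannot be dropped either (Example \ref{ex2}).

For the second theorem put
\begin{equation}\label{defmu}
h_j=\tfrac1e\sum_\psi\nu_{\psi,d+1-j},\qquad \mu(\nu)=(-h_1,\dots,-h_d).
\end{equation}

\begin{theo}\label{thm2}
Over $K'$ the morphism $\alpha$ has an explicit algebraic section $\sigma$ such that, for every $x\in(A/W)^{\ad}$, the following are equivalent.
\begin{itemize}
\item[(a)] The fiber $\alpha^{-1}(x)^{\wa}$ is non-empty.
\item[(b)] The point $x$ lies in the closed Newton stratum $(A/W)_{\leq\mu(\nu)}$.
\item[(c)] The filtered $\phi$-module $\sigma(P_x)$ is weakly admissible.
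\end{itemize}
\end{theo}

The equivalence of (a) and (b) is \cite[Theorem 1.2]{He}, proved there for Berkovich points.

The existence proofs in \cite{FR}, \cite{BS} and \cite{He} all look for a filtration transverse to every subobject; see \cite[Lemme 1.2]{FR}. They obtain it from a general position argument, which in \cite{BS} and \cite{He} starts from a Jordan normal form. Our main simplification is that such a filtration can be written down: on $L[T]/(P)$, the filtration by degree is transverse to every ideal. This needs no normal form and no generic choice, and it works for all $P$ at once. The underlying Frobenius is the companion matrix, familiar from Steinberg's cross-section \cite{St}. For $K=\Q_p$ and $d=2$ one recovers the well-known modules $D_{k,a_p}$ of \cite{Br}. For (a)$\,\Rightarrow\,$(b) we use the triangularization argument of \cite{BS}.

For Theorem \ref{thm1} we keep one step of \cite[Proposition 4.2]{He}, namely that destabilizing subobjects are parametrized by a proper scheme. But we first subtract the eigenvalues from the Frobenius. What remains is a stability condition in the style of King \cite{Ki} on a variety over $\Q_p$. All points $x$ are then treated together. We need no approximation by rigid points and no slope decomposition, and invariance under extension of scalars comes out as a consequence. Sections 3 and 4 can be read in either order.

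\section{Filtered $\phi$-modules and their families}

\subsection{Families}
Let $\phi$ be the Frobenius of $K_0$. For an $E$-algebra $R$, an object of $\Dcal_\nu(R)$ consists of an $R\otimes_{\Q_p}K_0$-module $D$, free of rank $d$ locally on $R$, an $\id\otimes\phi$-linear automorphism $\Phi$ of $D$, and a filtration $\Fcal^\bullet$ of type $\nu$ on $D\otimes_{K_0}K$. If $R$ is a $K'$-algebra, the last condition means that the $\psi$-component of $\Fcal^n$ is a direct summand of rank
\[r_{\psi,n}=\#\{j\mid\nu_{\psi,j}\geq n\}.\]
Choosing bases gives $\Dcal_\nu=[Y/G]$. Here $G=(\Res_{K_0/\Q_p}\GL_d)_E$ and $Y=G\times\Gr_\nu$, where $\Gr_\nu$ is the projective $E$-variety of filtrations of type $\nu$. We recall the standard linearization.

\begin{lem}\label{linear}
For a $K'$-algebra $R$, the groupoid $\Dcal_\nu(R)$ is equivalent, functorially in $R$, to that of triples $(V,\theta,(\Fcal_\psi^\bullet)_\psi)$. Here $V$ is a projective $R$-module of rank $d$, $\theta$ is a linear automorphism of $V$, and $\Fcal^\bullet_\psi$ is a descending filtration of $V$ by direct summands of ranks $r_{\psi,n}$. The morphism $\alpha$ is given by the characteristic polynomial of $\theta$. If $R$ is a field, the subobjects of $D$, that is, its $\Phi$-stable submodules, correspond to the $\theta$-stable subspaces of $V$.
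\end{lem}

\begin{proof}
As $R\otimes_{\Q_p}K_0\cong R^f$, we have $D=\bigoplus_{j\in\Z/f\Z}D_j$ with $\Phi(D_j)=D_{j+1}$. Put $V=D_0$ and $\theta=\Phi^f|_V$, and identify $V$ with $D_j$ by $\Phi^j$ for $0\leq j<f$. Then $D=V^f$ and
\[\Phi(w_0,\dots,w_{f-1})=(\theta w_{f-1},w_0,\dots,w_{f-2}),\qquad D\otimes_{K_0}K=\bigoplus\nolimits_\psi V.\]
These formulas define the quasi-inverse. They also show that the subobjects are the $U^f$ with $U$ stable under $\theta$.
\end{proof}

\subsection{Weak admissibility}
A \emph{valued field} is a field $L\supset E$ with a valuation $v$, of any rank, that extends the $p$-adic one. We write $v$ additively with $v(p)=1$, so that the divisible hull of the value group contains $\Q$. We denote by $\bar L$ an algebraic closure with an extension of $v$. It is unique up to isomorphism, and we embed $K'$ in it over $E$.

The field $L$ is \emph{henselian} if $v$ has only one extension to its algebraic closure. For $x\in(A/W)^{\ad}$, the valuation ring of $k(x)$ is a quotient of a filtered colimit of $p$-adically complete rings, so it is henselian along $p$. Thus $k(x)$ is henselian if $x$ has rank one.

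For a subobject $D'$ of $D\in\Dcal_\nu(L)$, with the induced filtration, put
\[t_H(D')=\tfrac1e\sum_n n\dim_L\gr^n(D'\otimes_{K_0}K),\qquad t_N(D')=\tfrac1f\,v\big({\det}_L\,\Phi^f|_{D'}\big).\]
Both numbers are $f$ times those used in \cite{He}, and they do not change under extension of scalars. Fix an integer $a\leq\min\nu_{\psi,j}$. If $L\supset K'$ and $D'$ corresponds to $U\subset V$, the two numbers become
\begin{equation}\label{tH}
\begin{aligned}
t_H(U)&=\tfrac1e\sum_\psi\Big(a\dim U+\sum_{n>a}\dim(U\cap\Fcal_\psi^n)\Big),\\
t_N(U)&=v(\det\theta|_U).
\end{aligned}
\end{equation}
The first formula makes sense for any subspace $U$.

\begin{defn}\label{defwa}
An object $D\in\Dcal_\nu(L)$ is \emph{weakly admissible} if $t_H(D)=t_N(D)$ and $t_H\leq t_N$ on all subobjects of $D\otimes_L\bar L$.
\end{defn}

In \cite{He} only subobjects over $L$ are tested, and Corollary 2.22 of that paper says that this makes no difference. That can fail over points of higher rank (Example \ref{ex2}). There one must use Definition \ref{defwa} to get a condition stable under base change, and hence a substack. The next lemma shows that the two definitions agree on the whole fiber over any point of rank one. It is the usual first step of the Harder--Narasimhan construction, and it serves only for this comparison.

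\begin{lem}\label{compare}
If $\alpha(D)$ has coefficients in a henselian valued subfield $L_0\subset L$, then in Definition \ref{defwa} it suffices to test the subobjects of $D$.
\end{lem}

\begin{proof}
By \eqref{tH}, the function $\delta=t_H-t_N$ takes finitely many values on the subobjects of $D\otimes_L\bar L$. It satisfies
\[\delta(U+U')+\delta(U\cap U')\geq\delta(U)+\delta(U'),\]
because $(U+U')\cap\Fcal^n_\psi$ contains $(U\cap\Fcal^n_\psi)+(U'\cap\Fcal^n_\psi)$. So the subobjects maximizing $\delta$ are closed under sums, and there is a largest one. The group $\Gal(\bar L/L)$ preserves $t_H$. It also preserves $t_N$, since the determinants involved are algebraic over $L_0$. Hence the largest maximizer is defined over $L$.
\end{proof}

\section{Fibers of the map to the adjoint quotient}

For a valued field $L$ and $P\in(A/W)(L)$, let $Y_P$ and $\Dcal_P=[Y_P/G]$ be the fibers of $Y$ and $\Dcal_\nu$ over $P$. We say that an open substack $\Bfrak\subset\Dcal_P$ \emph{is the weakly admissible locus} if, for every valued extension $L'$ of $L$, an object of $\Dcal_P(L')$ is weakly admissible exactly when it lies in $\Bfrak$.

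If $L\supset k(x)$ and $P=P_x$, this gives $\alpha^{-1}(x)^{\wa}\otimes_{k(x)}L=\Bfrak^{\ad}$. Indeed, the residue field at a point of the adic fiber is a valued extension of $L$, and the point belongs to $\Bfrak^{\ad}$ exactly when the corresponding object belongs to $\Bfrak$. (The fiber consists of the points over $x$ itself, not over its generizations.)

\begin{prop}\label{split}
Suppose that $L$ contains $K'$ and that $P=\prod_s(T-\lambda_s)^{m_s}$ with distinct $\lambda_s\in L$. Put $M=\prod_s\GL_{m_s}$. There is a quasi-projective $\Q_p$-scheme $X$ with an action of $M$ such that $[X/M]\otimes_{\Q_p}L$ is an open substack of $\Dcal_P$ and is the weakly admissible locus.
\end{prop}

\begin{proof}
\emph{Step 1: the whole fiber.}
Let $\Ncal_m$ be the $\Q_p$-scheme of $m\times m$ matrices with characteristic polynomial $T^m$. Let $\Fl_\psi$ be the variety of filtrations of $\bigoplus_s\Q_p^{m_s}$ with ranks $r_{\psi,n}$. We claim that
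\begin{equation}\label{fiber}
\Dcal_P\cong[Z/M]\otimes_{\Q_p}L,\qquad\text{where}\quad Z=\prod_s\Ncal_{m_s}\times\prod_\psi\Fl_\psi.
\end{equation}

Consider a triple as in Lemma \ref{linear} over an $L$-algebra, with characteristic polynomial $P$. By the Cayley--Hamilton theorem, $V$ is the direct sum of the modules $V_s=\ker(\theta-\lambda_s)^{m_s}$, which we may assume free by localizing. Let $P_s$ be the characteristic polynomial of $\theta$ on $V_s$. For $t\neq s$ the map $\theta-\lambda_s$ is invertible on $V_t$, so $P_t$ is a unit modulo $(T-\lambda_s)^{m_s}$. Since $\prod_tP_t=P$, the polynomial $(T-\lambda_s)^{m_s}$ divides $P_s$ for every $s$. Adding up degrees, we see that the two are equal.

Thus giving $(V,\theta)$ amounts to giving projective modules $V_s$ of rank $m_s$ with endomorphisms $N_s=\theta|_{V_s}-\lambda_s$ of characteristic polynomial $T^{m_s}$. This proves \eqref{fiber}.

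\emph{Step 2: the weakly admissible locus.}
Over a valued extension of $L$, the $\theta$-stable subspaces are the sums $U=\bigoplus_sU_s$ with $U_s\subset V_s$ stable under $N_s$, and
\[t_N(U)=\sum_s(\dim U_s)\,v(\lambda_s).\]
The numbers $t_H(V)$ and $t_N(V)$ depend only on $\nu$ and $P$. If they differ, take $X=\emptyset$. Otherwise, for each of the finitely many $u=(u_s)$ with $0\leq u_s\leq m_s$, let
\[I_u\subset Z\times\prod_s\Grass(u_s,m_s)\]
be the set of points at which
\[N_sU_s\subset U_s\ \text{ for all }s,\qquad t_H\Big(\bigoplus_sU_s\Big)>\sum_su_sv(\lambda_s).\]
The right side of the inequality is a constant. By \eqref{tH}, the left side is an upper semi-continuous function with finitely many values, all rational. So $I_u$ is a Zariski closed subset of this $\Q_p$-scheme. It is $M$-stable, and its image in $Z$ is closed because Grassmannians are proper. Let $X$ be the complement of the union of these images.

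By the Nullstellensatz, a point of $Z(L')$ lies outside $X$ if and only if it lifts to an $\overline{L'}$-point of some $I_u$. This says precisely that it is not weakly admissible.
\end{proof}

\begin{rem}\label{remvar}
(i) Applying the proposition over $\bar L$ shows that Definition \ref{defwa} is insensitive to extensions of valued fields.

(ii) The nilpotent cone $\Ncal_m$ is geometrically integral \cite{Kos}. Hence so is $Z$, and by \eqref{fiber} so is every $Y_P$, as $G$ is smooth and connected. Their open subschemes are therefore varieties, possibly empty.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (i) is Proposition \ref{split} with $\Afrak=[X/M]$.

For (ii) put $k=k(x)$ and $P=P_x$. The proposition, applied over $\bar k$, shows that the weakly admissible locus is given by a $G$-stable open subscheme of $Y_P\otimes_k\bar k$. As $k$ is henselian, $\Gal(\bar k/k)$ preserves $v$, and hence preserves the set of weakly admissible points of $Y_P(\bar k)$. So this open subscheme descends to a $G$-stable open subscheme $Y'\subset Y_P$, which is quasi-projective. For any valued extension $L'$ of $k$, the field $\overline{L'}$ is a valued extension of $\bar k$. Therefore $\Bfrak=[Y'/G]$ is the weakly admissible locus of $\Dcal_P$.
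\end{proof}

The following two examples account for the hypotheses of Theorem \ref{thm1}. They are not used in the proofs.

\begin{expl}\label{ex1}
Take $K=\Q_p$, $d=2$ and $\nu=0$. Let $x$ be the Gauss point of the circle of polynomials $T^2-t$ with $v(t)=0$, and let $\hat k$ be the completion of $k(x)$. The whole fiber is weakly admissible. Over a finite extension $L$ of $\hat k$, each of its objects has automorphism group $(L[T]/(T^2-t))^\times$. In this group the equation $g^2=1$ has four solutions if $t$ is a square in $L$, and two otherwise.

Suppose that the fiber is $\Afrak^{\ad}\otimes_Fk(x)$ for a quotient stack $\Afrak$ of finite type over a finite extension $F$ of $\Q_p$. Choose an object of $\Afrak$ over a finite extension $F'$ of $F$. Its automorphisms with $g^2=1$ form an $F'$-scheme of finite type, which by the above has exactly four geometric points. After enlarging $F'$ they are all rational. Then $t$ is a square in $\hat kF'$. This is absurd, since the residue field of $\hat kF'$ is $\mathbb F_q(t)$ for some $q$. So \cite[Theorem 1.1]{He} fails at $x$.
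\end{expl}

\begin{expl}\label{ex2}
Take $K/\Q_p$ quadratic and $d=2$. On the line of polynomials $T^2-tT+1$, let $x$ be the rank two specialization of the Gauss point with $v(t)=-\epsilon$, where $\epsilon>0$ is infinitesimal. The roots of $P_x$ have valuations $\pm\epsilon$. Nevertheless $P_x$ is irreducible over $L=k(x)K$, because its reduction at the Gauss point is irreducible over $\bar{\mathbb F}_p(t)$. Choose $(V,\theta)$ over $L$ with characteristic polynomial $P_x$. Let $\ell_\pm\subset V\otimes_L\bar L$ be the two conjugate eigenlines, labelled so that $t_N(\ell_\pm)=\pm\epsilon$.

For $\nu=0$ we have $t_H(V)=t_N(V)$, and there is no proper non-zero subobject over $L$. But $t_H(\ell_-)>t_N(\ell_-)$. So Lemma \ref{compare} needs its hypothesis.

Now let $\nu_\psi=(1,-1)$ for both $\psi$, so that a filtration is a pair of lines. Let $\ell$ be a line defined over $L$. The pair $(\ell_+,\ell)$ is weakly admissible, as $t_H(\ell_+)=0$ and $t_H(\ell_-)=-2/e$. Its Galois conjugate $(\ell_-,\ell)$ is not, as there $t_H(\ell_-)=0>-\epsilon$. So the weakly admissible locus is not a Zariski open substack defined over $k(x)$.
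\end{expl}

\section{Newton strata and the companion section}

\subsection{The closed Newton stratum}
Let $x\in(A/W)^{\ad}$. Number the roots of $P_x$ in $\overline{k(x)}$, now with multiplicities, so that $v(\lambda_1)\leq\dots\leq v(\lambda_d)$. With the sign convention of Kottwitz \cite{Kot}, the \emph{Newton point} of $x$ is $(-v(\lambda_1),\dots,-v(\lambda_d))$. The \emph{closed Newton stratum} $(A/W)_{\leq\mu}$ consists of the points whose Newton point is at most $\mu$ in the dominance order.

With $h_j$ as in \eqref{defmu}, put $H_i=h_1+\dots+h_i$. Then $x\in(A/W)_{\leq\mu(\nu)}$ means that
\begin{equation}\label{newton}
v(\lambda_1\cdots\lambda_i)\geq H_i\quad\text{for }0\leq i\leq d,\qquad\text{with equality for }i=d.
\end{equation}

\begin{rem}\label{coeff}
(i) We have $H_i=fl_i$ in the notation of \cite[(5.2)]{He}, where the last term $x_{\psi,r}d$ should read $x_{\psi,r}i$. So $\mu(\nu)$ is the coweight of \cite[Definition 5.5]{He}.

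(ii) Write $P_x=T^d+c_1T^{d-1}+\dots+c_d$. Then \eqref{newton} is equivalent to the conditions $v(c_i)\geq H_i$ and $v(c_d)=H_d$, which describe the stratum in \cite[Proposition 5.2]{He}. This is the usual Newton polygon argument. One has $v(c_i)\geq v(\lambda_1\cdots\lambda_i)$, which gives one implication. Equality holds if $i\in\{0,d\}$ (with $c_0=1$) or if $v(\lambda_i)<v(\lambda_{i+1})$. Between two consecutive indices of this kind, $v(\lambda_1\cdots\lambda_i)$ is affine in $i$ while $H_i$ is convex. This gives the converse.
\end{rem}

\subsection{The companion section and the image}
Consider a triple as in Lemma \ref{linear} over a field. A subspace $U\subset V$ of dimension $i$ satisfies
\begin{equation}\label{transverse}
\dim(U\cap\Fcal_\psi^n)\geq\max\big(0,\,r_{\psi,n}-(d-i)\big).
\end{equation}
The right side is the number of $j>d-i$ with $\nu_{\psi,j}\geq n$. Inserting this in \eqref{tH} gives
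\begin{equation}\label{lower}
t_H(U)\geq\tfrac1e\sum_\psi\sum_{j>d-i}\nu_{\psi,j}=H_i.
\end{equation}
Equality holds here if it holds in \eqref{transverse} for all $\psi$ and $n$. In particular $t_H(V)=H_d$.

\begin{defn}
For a $K'$-algebra $R$ and $P\in(A/W)(R)$, let $\sigma(P)\in\Dcal_\nu(R)$ be the object given by
\[V=R[T]/(P),\qquad\theta=\text{multiplication by }T,\qquad\Fcal_\psi^n=\bigoplus_{0\leq j<r_{\psi,n}}R\,T^j.\]
\end{defn}

The characteristic polynomial of $\theta$ is $P$, and $\theta$ is invertible because $P(0)$ is. So $\sigma$ is a section of $\alpha$ over $K'$.

\begin{lem}\label{key}
If $R$ is a field, every $\theta$-stable subspace $U$ of $\sigma(P)$ satisfies $t_H(U)=H_{\dim U}$.
\end{lem}

\begin{proof}
Identify $V$ with the space of polynomials of degree $<d$, and let $i=\dim U$. As $U$ is an ideal of $R[T]/(P)$, it consists of those polynomials that are multiples of a certain divisor $Q$ of $P$ of degree $d-i$. The multiples of $Q$ of degree $<r$ form a space of dimension $\max(0,r-(d-i))$. So \eqref{transverse} is always an equality.
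\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a)$\,\Rightarrow\,$(b). Take a weakly admissible triple with characteristic polynomial $P_x$ over an algebraically closed valued extension of $k(x)$. Choose a basis in which $\theta$ is upper triangular with diagonal $\lambda_1,\dots,\lambda_d$. The first $i$ basis vectors span a $\theta$-stable subspace $U$, and by \eqref{lower}
\[v(\lambda_1\cdots\lambda_i)=t_N(U)\geq t_H(U)\geq H_i.\]
For $i=d$ both inequalities are equalities. This is \eqref{newton}.

(b)$\,\Rightarrow\,$(c). Let $U$ be a $\theta$-stable subspace of dimension $i$ of $\sigma(P_x)$ over $\overline{k(x)}$. The determinant of $\theta|_U$ is a product of $i$ of the roots. By \eqref{newton} and Lemma \ref{key},
\[t_N(U)\geq v(\lambda_1\cdots\lambda_i)\geq H_i=t_H(U),\]
with equality throughout for $U=V$.

(c)$\,\Rightarrow\,$(a). The object $\sigma(P_x)$ is defined over the finite extension $k(x)K'$, and so gives a point of $\alpha^{-1}(x)^{\wa}$.
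\end{proof}

The proof applies word for word to a Berkovich point, with its completed residue field in place of $k(x)$. We close with the classical case of the section.

\begin{expl}
Take $K=\Q_p$, $d=2$, $\nu=(k-1,0)$ with $k\geq2$, and $P=T^2-a_pT+p^{k-1}$. In the basis $e_1=1$, $e_2=p^{1-k}T$ of $\sigma(P)$ we have
\[\Phi(e_1)=p^{k-1}e_2,\qquad\Phi(e_2)=-e_1+a_pe_2,\qquad\Fcal^1=\dots=\Fcal^{k-1}=\langle e_1\rangle.\]
This is the module $D_{k,a_p}$. By Theorem \ref{thm2} and Remark \ref{coeff}, it is weakly admissible exactly when $v(a_p)\geq0$.
\end{expl}

\end{document}
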